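\documentclass[pra,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Multi-pair Bell tests at a constant level of noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $M$ independent entangled pairs are measured globally and only the total
counts are recorded, the known Bell tests tolerate an amount of noise of order
$1/M$. We show that the CHSH inequality can be violated for every $M$ with
$1\%$ of white noise or, for pure states, with any detection efficiency above
$4/5$. The tests use partially entangled states and votes that depend on the
measurement setting. We then show that, for white noise $\epsilon\le1\%$, the
largest violation over all two-qubit states and all Bell inequalities is
$\exp[-\Theta(1+\epsilon M)]$. The upper bound comes from a local model valid
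for all measurement directions at once. Poisson sources and indistinguishable
photons are also discussed.
\end{abstract}
\maketitle

\section{Introduction}

Measurements on entangled particles can produce correlations that no local
model explains \cite{bell}. The usual tests of this fact examine one pair at a
time. Many-body experiments, in contrast, may create thousands of pairs with no
way of telling them apart \cite{anderlini}. Each party can then only measure
all of its particles in one basis and count the outcomes. How much imperfection
can the nonlocality of these counts withstand?

Bancal \textit{et al.} \cite{bancal} studied this question for $M$ pairs by
turning the counts into binary outcomes with a vote. For independent pairs they
found numerically a violation of the CHSH inequality \cite{chsh} of order
$M^{-1/2}$, a resistance to white noise of order $M^{-1}$, and a critical
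detection efficiency that grows with $M$. Poh \textit{et al.} \cite{poh}
estimated the noise threshold of the majority vote as $0.57/M$. They also
showed that the parity of the counts gives a violation of constant size, with a
threshold near $0.14/M$, and they observed violations with up to 41 pairs.
Patrick and Cabello \cite{patrick} obtained critical efficiencies of $0.941$
and $0.905$ for the majority vote on two and three pairs. Zhou \textit{et al.}
\cite{zhou} considered all Bell inequalities on the counts, and left open
whether every quantum correlation becomes local when enough copies are added
up.

In the limit $M\to\infty$, Navascu\'es and Wunderlich \cite{nw} showed that
counts resolved on the scale $\sqrt M$ have a local model. This conclusion can
be avoided with states that are not made of independent pairs \cite{gallego},
or by testing a restricted class of local models \cite{watts}. We use neither
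option.

Our starting point is Hardy's paradox \cite{hardy}. Without noise, partially
entangled states are known to give a violation under unanimous votes
\cite{bancal,brunner}, and Naik \textit{et al.} \cite{naik} proved that Hardy's
conditions are preserved when any number of copies are combined through AND and
OR functions. In these schemes one faulty pair can spoil a run. The new
ingredient here is a choice of votes for which a fixed fraction of all the
pairs must fail.

In Section \ref{indep} we use such votes to obtain noise and efficiency
thresholds that do not depend on $M$. This also answers the question of
Ref.~\cite{zhou} in the negative, for an open set of correlations. Section
\ref{indist} extends the efficiency threshold to indistinguishable photons. At
fixed noise our violations are exponentially small in $M$, and in Section
\ref{model} we prove that this is unavoidable. We close with experimental
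consequences (Section \ref{exp}) and a summary.

\section{Independent pairs}\label{indep}

The source emits $\rho^{\otimes M}$, where
\begin{equation}\label{state}
\rho=(1-\epsilon)\,\tau+\epsilon\,\openone/4
\end{equation}
and $\tau$ is a two-qubit state. Alice applies the same von Neumann measurement
$A_i$ to her $M$ qubits and records the numbers $n_+$ and $n_-$ of outcomes $+$
and $-$. Bob does the same with $B_j$. This is the scenario of
Ref.~\cite{bancal}. We write $p$ for single-pair probabilities and $P$ for
those of the $M$-pair experiment.

\subsection{Setting-dependent votes}

For binary outcomes, the CHSH inequality is equivalent to the CH inequality
\cite{ch}, which we write as
\begin{equation}\label{CH}
\begin{split}
CH={}&P_{++}(A_1,B_1)-P_{+-}(A_1,B_2)\\
&-P_{-+}(A_2,B_1)-P_{++}(A_2,B_2)\le0 .
\end{split}
\end{equation}
The normalization is that of Ref.~\cite{bancal}. There one voting threshold
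served for both settings. Here the parties output ``$+$'' if and only if
\begin{equation}\label{votes}
\begin{aligned}
n_+&=M &&\text{for $A_1$ and $B_1$},\\
n_+&\ge N_A &&\text{for $A_2$},\\
n_+&\ge N_B &&\text{for $B_2$}.
\end{aligned}
\end{equation}
The first term of \eqref{CH} is then $q^M$, with $q=p_{++}(A_1,B_1)$. The three
subtracted events require, respectively, at least
\begin{equation}\label{need}
M-N_B+1,\quad M-N_A+1,\quad N_A+N_B-M
\end{equation}
pairs with outcomes $+-$, $-+$ and $++$. Unless stated otherwise we use $3/4$
majorities,
\begin{equation}\label{thresholds}
N_A=\lceil 3M/4\rceil,\qquad N_B=\lceil (3M-1)/4\rceil ,
\end{equation}
for which each number in \eqref{need} is at least $M/4$.

\subsection{Pure states}\label{pure}

For $0<r<1$, consider Hardy's states \cite{hardy}
\begin{equation}\label{hardystate}
\ket{\psi_r}=\frac{\sqrt r\,\ket{00}+\sqrt{1-r}\,(\ket{01}+\ket{10})}{\sqrt{2-r}} .
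\end{equation}
The outcome $+$ corresponds to $\ket{\phi_r}=\sqrt{1-r}\ket0-\sqrt r\ket1$ for
$A_1$ and $B_1$, and to $\ket1$ for $A_2$ and $B_2$. A party measuring the
first setting obtains $+$ with probability $u=(1-r)^2/(2-r)$, and this leaves
the other qubit in the state $\ket1$. Hence
\begin{equation}\label{zeros}
p_{+-}(A_1,B_2)=p_{-+}(A_2,B_1)=p_{++}(A_2,B_2)=0,
\end{equation}
while
\begin{equation}\label{qq}
q=ru,\qquad q':=p_{--}(A_1,B_1)=r(2-r).
\end{equation}

Now take any single-pair correlation for which the three probabilities in
\eqref{zeros} are at most $\xi$. An event of probability at most $\xi$ occurs
$M/4$ times or more with probability at most $2^M\xi^{M/4}$. Therefore
\begin{equation}\label{open}
CH\ge q^M-3\,(2\xi^{1/4})^M ,
\end{equation}
which is positive for every $M$ as soon as $\xi<(q/6)^4$.

The concurrence of $\ket{\psi_r}$ is $2(1-r)/(2-r)$, which takes all values in
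$(0,1)$. So \emph{every pure two-qubit state that is entangled, but not
maximally, has a positive resistance to noise independent of $M$.} Moreover, a
whole neighborhood of each of these correlations lies outside all the many-box
local sets $MBL_M$ of Ref.~\cite{zhou}, which consist of the correlations whose
$M$-copy counts are local. The quantum set is thus not contained even in the
closure of $\bigcup_M MBL_M$.

\subsection{Resistance to noise}

A better threshold follows from sharper tail bounds and a state slightly away
from the family \eqref{hardystate}. We take $\tau=\ket\psi\bra\psi$ with
\begin{equation}\label{best}
\ket\psi=\frac{34\ket{00}+28\ket{01}+28\ket{10}-\ket{11}}{\sqrt{2725}} .
\end{equation}
The outcome $+$ now corresponds to $\ket\phi=(3\ket0-4\ket1)/5$ for $A_1$ and
$B_1$, and still to $\ket1$ for $A_2$ and $B_2$. We show that \emph{for every
$M\ge1$ and every $\epsilon\le1\%$,}
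\begin{equation}\label{result1}
CH\ge\frac1{40}\,12^{-M}>0 .
\end{equation}

Projecting either qubit of $\sqrt{2725}\,\ket\psi$ on $\ket\phi$ leaves the
other in $-2\ket0+17.6\ket1$, whose overlap with $\ket\phi$ is $-15.28$. Put
$\nu=2725\,\epsilon/[4(1-\epsilon)]$, so that $\nu<7$. In units of
$(1-\epsilon)/2725$, the single-pair probabilities are
\begin{equation}
\begin{array}{c|ccc}
 & p_{++} & p_{+-} & p_{--}\\ \hline
A_1,B_1 & 233.4784+\nu & & \\
A_1,B_2 & 309.76+\nu & 4+\nu & \\
A_2,B_2 & 1+\nu & 784+\nu & 1156+\nu
\end{array}
\end{equation}
together with their images under exchange of the parties. The blank entries are
not needed. In particular $q>1/12$.

Write $N_A=3M/4+s_A$ and $N_B=3M/4+s_B$. For the settings $(A_1,B_2)$, weight
each pair with outcome $+-$ by a factor $z\ge1$. Since at least $M/4+1-s_B$
such pairs are needed, and all others must give $++$,
\begin{equation}\label{t1}
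P_{+-}(A_1,B_2)\le z^{s_B-1}\left[\frac{p_{++}+z\,p_{+-}}{z^{1/4}}\right]^M .
\end{equation}
The same bound with $s_A$ holds for $P_{-+}(A_2,B_1)$. For $(A_2,B_2)$,
Markov's inequality applied to $\zeta^{n_+^A+n_+^B}$, with $\zeta\ge1$, gives
\begin{equation}\label{t3}
P_{++}\le \zeta^{-s_A-s_B}
\left[\frac{p_{--}/\zeta+2p_{+-}+\zeta p_{++}}{\zeta^{1/2}}\right]^M .
\end{equation}

Choose $z=10$ and $\zeta=196$. In the above units and at $\nu=7$, we have
$q=240.4784$, and the brackets in \eqref{t1} and \eqref{t3} are
\begin{align*}
426.76/10^{1/4}&<240<q,\\
(1163/196+1582+1568)/14&<225.43<\tfrac{15}{16}\,q .
\end{align*}
Both brackets are affine in $\nu$, with a larger slope than $q$. They therefore
stay below $q$ and $15q/16$ for all $\nu\le7$. It follows that
$CH\ge(1-\Lambda)q^M$, with
\begin{equation}
\Lambda=10^{s_A-1}+10^{s_B-1}+196^{-s_A-s_B}(15/16)^M .
\end{equation}
There are four cases, in the first of which we use $M\ge4$:
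\begin{equation*}
\begin{array}{c|cccc}
M \bmod 4 & 0 & 1 & 2 & 3\\ \hline
(s_A,s_B) & (0,0) & (\frac14,\frac14) & (\frac12,\frac12) & (\frac34,-\frac14)\\[2pt]
\Lambda< & 0.973 & 0.43 & 0.64 & 0.70
\end{array}
\end{equation*}
In each case $1-\Lambda>1/40$, which proves \eqref{result1}.

Neither the state nor the measurement bases depend on $M$. For comparison, at
$1\%$ of noise the majority vote stops giving a violation at about 60 pairs
\cite{poh}.

\subsection{Inefficient detectors}\label{ineff}

Suppose next that the state is $\ket{\psi_r}$ and that each particle is
detected independently with probability $\eta\ge1/2$. The votes \eqref{votes}
are applied to the detected counts, and no run is discarded. Losses can only
lower $n_+$, so simple majorities now suffice:
\begin{equation}
N_A=\lfloor M/2\rfloor+1,\qquad N_B=\lceil M/2\rceil .
\end{equation}
Since $N_A+N_B=M+1$, Eq.~\eqref{zeros} gives $P_{++}(A_2,B_2)=0$.

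With setting $A_1$, Alice outputs ``$+$'' with probability $(\eta u)^M$. All of
Bob's qubits are then in the state $\ket1$, so that
\begin{align}
P_{++}(A_1,B_1)&=(\eta u)^M(\eta r)^M,\label{e1}\\
P_{+-}(A_1,B_2)&=(\eta u)^M\sum_{j<N_B}\binom Mj\eta^j(1-\eta)^{M-j},\label{e2}
\end{align}
and likewise for $P_{-+}(A_2,B_1)$ with $N_A$. In both sums $j\le M/2$, whence
$\eta^j(1-\eta)^{M-j}\le[\eta(1-\eta)]^{M/2}$. The binomial coefficients of the
two sums add up to $2^M$, again because $N_A+N_B=M+1$. We obtain
\begin{equation}\label{result2}
CH\ge(\eta u)^M\Big[(\eta r)^M-\big(2\sqrt{\eta(1-\eta)}\big)^M\Big].
\end{equation}
This is positive whenever $\eta>4/(4+r^2)$. Taking $r$ close to 1, we find that
\emph{for any $\eta>4/5$, one state and one set of measurements violate the CH
inequality for every $M$.} As in Eberhard's single-pair test \cite{eberhard},
the lowest efficiencies are reached with weak entanglement.

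\subsection{Amount of violation}\label{amount}

The bound \eqref{result1} is exponentially small even when $\epsilon$ is tiny.
We now give a test whose violation depends only on the mean number of faulty
pairs, and which treats noise and losses together.

Let each pair be faulty with probability $\delta$, independently of the others.
An intact pair is in the state $\ket{\psi_r}$ and both its particles are
detected. A faulty pair may give $+$, $-$ or no detection on each side, in any
way. White noise combined with losses corresponds to
$\delta=1-(1-\epsilon)\eta^2$.

Let $S^A_i$ and $S^B_j$ be the values of $(n_+-n_-)/2$ for the settings $A_i$
and $B_j$, and define
\begin{equation}
\begin{aligned}
D_{11}&=S_1^A+S_1^B, & D_{12}&=S_1^A-S_2^B,\\
D_{21}&=S_1^B-S_2^A, & D_{22}&=S_2^A+S_2^B .
\end{aligned}
\end{equation}
A deterministic local strategy has $D_{11}=D_{12}+D_{21}+D_{22}$. Every local
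model therefore satisfies, for any $t$,
\begin{equation}\label{It}
I_t=P(D_{11}>3t)-\sum_{ij\ne11}P(D_{ij}>t)\le0 .
\end{equation}
For $t=0$ this is, up to relabeling, the inequality of Zohren and Gill
\cite{zohren}, which was related to Hardy's paradox in Ref.~\cite{chen}. The
margin $t$ serves to absorb the faults. We show that \emph{for $M\ge3$ and
$\delta\le10^{-4}$ there are $r$ and $t$ such that}
\begin{equation}\label{result3}
I_t\ge\frac1{40}\,e^{-3600\,\delta M}.
\end{equation}

Set $t=\lfloor600\,\delta M\rfloor$, $n=t+1$ and $k=3t+1$. Then $k\le M/3$:
this is clear if $t=0$, and otherwise $k\le4t\le0.24M$. By \eqref{qq}, $q+q'$
vanishes at $r=0$ and exceeds $1/3$ at $r=1/6$. We can thus choose $r<1/6$ with
$q+q'=k/M$. For this choice $q/q'=[(1-r)/(2-r)]^2>1/5$, so $q>k/(6M)$.

By \eqref{zeros}, an intact pair never contributes positively to $D_{12}$,
$D_{21}$ or $D_{22}$. A faulty pair contributes at most 1. Each subtracted
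event in \eqref{It} thus needs at least $n$ faults. Using $n>600\,\delta M$ and
Stirling's bound, its probability is at most
\begin{equation}\label{faults}
\frac{(\delta M)^n}{n!}\le\frac{(e/600)^n}{\sqrt{2\pi n}}
\le\frac{0.4}{220^{n}\sqrt n}.
\end{equation}

On the other hand, $D_{11}=k$ if there is no fault, exactly $k$ pairs give
$++$, and none gives $--$. We use the standard estimate
$\binom Mk(k/M)^k(1-k/M)^{M-k}\ge(8k)^{-1/2}$, valid for $0<k<M$ \cite{cover},
to get
\begin{equation}\label{signal}
\begin{split}
P(D_{11}>3t)&\ge(1-\delta)^M\binom Mk q^k(1-k/M)^{M-k}\\
&\ge\frac{e^{-2\delta M}}{6^k\sqrt{8k}}\ge\frac{7.3}{217^n\sqrt n}.
\end{split}
\end{equation}
The last step uses $k=3n-2$ and $216\,e^{1/300}<217$. Hence
$I_t\ge6.1/(217^n\sqrt n)$. Since $\sqrt n\le2^{t/2}$ and $217\sqrt2<e^6$, this
exceeds $e^{-6t}/40$, and \eqref{result3} follows.

\subsection{Poisson sources}

The parties do not need to know $M$ to evaluate \eqref{It}. Let $M$ follow a
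Poisson distribution of mean $\mu\ge3$, and choose $t$ and $r$ as above with
$\mu$ in place of $M$. The numbers of faulty pairs, of intact $++$ pairs and of
intact $--$ pairs are independent Poisson variables. The bound \eqref{faults}
holds with $\mu$ in place of $M$. The event used in \eqref{signal} has
probability at least
\begin{equation}
e^{-\delta\mu}(1-\delta)^k\,6^{-k}\,\frac{k^ke^{-k}}{k!}
\ge\frac{e^{-2\delta\mu}}{6^k\sqrt{8k}},
\end{equation}
because $k\le\mu/3$ and $k!\le e\sqrt k\,(k/e)^k$. Thus \eqref{result3} also
holds for a Poisson source, with $M$ replaced by $\mu$.

\section{Indistinguishable photons}\label{indist}

Stimulated emission creates the $M$ pairs in common modes
\cite{drummond,reid,bancal}. If $\psi_{ij}$ are the amplitudes of
$\ket{\psi_r}$, the corresponding state is
\begin{equation}\label{boson}
\ket{\Phi_M}=\frac1{M!\sqrt{h_M}}
\Big(\sum_{ij}\psi_{ij}\,a_i^\dagger b_j^\dagger\Big)^M\ket{\mathrm{vac}} .
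\end{equation}
Expanding in the Schmidt basis, with weights $\lambda\ge1-\lambda$, gives
$h_M=\sum_{j=0}^M\lambda^j(1-\lambda)^{M-j}$.

We apply the test of Section \ref{ineff}. As $\psi_{11}=0$, the modes $a_1$ and
$b_1$ together hold at most $M$ photons, so $P_{++}(A_2,B_2)=0$. The component
of \eqref{boson} in which all of Alice's photons occupy the mode $\phi_r$ is
$(\sqrt u\,a_{\phi_r}^\dagger b_1^\dagger)^M\ket{\mathrm{vac}}/(M!\sqrt{h_M})$.
It has weight $u^M/h_M$, and all of Bob's photons are then in the mode $b_1$.
Equations \eqref{e1} and \eqref{e2} are therefore just divided by $h_M$, and
\begin{equation}
CH_{\text{indistinguishable}}=CH_{\text{independent}}/h_M .
\end{equation}
Any efficiency above $4/5$ again suffices for every $M$. Since
$h_M\le(M+1)\lambda^M$, the violation is exponentially larger than for
independent pairs. This reverses the order found in Ref.~\cite{bancal} for
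majority votes on maximally entangled states.

\section{Violation vs.\ noise}\label{model}

We return to independent pairs and perfect detectors, and ask whether another
test could do much better than \eqref{result3}. Fix $\tau$ and any finite lists
of measurement directions. The error of a local model is the total variation
distance between its prediction for $(n_+^A,n_+^B)$ and the quantum one,
maximized over pairs of directions. Let $\Delta(M,\epsilon)$ be the supremum,
over $\tau$ and the lists, of the error of the best local model.

The quantity $\Delta$ bounds the violation of every Bell inequality on the
counts, when the inequality is written as the winning probability of a game. In
the same way $CH\le4\Delta$ and $I_t\le4\Delta$. We shall prove that \emph{for
all $M$ and $\epsilon$,}
\begin{equation}\label{result4}
\Delta(M,\epsilon)\le C\,e^{-c\,\epsilon M}.
\end{equation}
Here and below, $c$ and $C$ denote positive constants whose values may change
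from line to line. They depend only on a dimension $d$, which will be 1 or 6.

The hidden variable will be a pair of classical spin vectors, drawn from a
smoothed version of the Wigner function of the six collective spin components
\cite{schwonnek}. Its Gaussian limit gives the model of Ref.~\cite{nw}. To
reach an exponentially small error we keep the non-Gaussian corrections and
bound the negative part with the saddle-point method \cite{daniels}.

\subsection{Nearly Gaussian distributions}\label{lemma}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0
on $[2,\infty)$. We write $W_\pm=\max(\pm W,0)$.

\medskip\noindent\textbf{Lemma.} \emph{For each $d$ there is $\kappa>0$ with
the following property. Let $\sigma,\ell>0$ satisfy $R:=\ell\sigma\ge1$, and
let $\Gamma\ge\sigma^2\openone$ be a real symmetric $d\times d$ matrix. Let
$\Phi$ be holomorphic on the ball $|z|<3\ell$ of $\mathbb C^d$, real for real
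$z$, and such that}
\begin{equation}\label{hyp}
|\Phi(z)-\tfrac12z^T\Gamma z|\le\kappa\,z^\dagger\Gamma z .
\end{equation}
\emph{Then the function}
\begin{equation}\label{W}
W(x)=\int\frac{d^dk}{(2\pi)^d}\,\chi(|k|/\ell)\,e^{\Phi(ik)-ik\cdot x}
\end{equation}
\emph{is real, with $\int W=1$ and $\int W_-\le Ce^{-cR^2}$.}

\medskip\noindent\textit{Proof.} The Fourier transform of $W$ is smooth and
compactly supported. The first two claims follow from
$\Phi(-ik)=\overline{\Phi(ik)}$ and $\Phi(0)=0$.

A linear change of variables in a density does not affect $\int W_-$. We may
therefore replace $\Phi$ by $\Psi(w)=\Phi(\Gamma^{-1/2}w)$, which obeys
\begin{equation}\label{psi}
|\Psi(w)-\tfrac12w^Tw|\le\kappa|w|^2,
\end{equation}
and the cutoff by $\chi(|\Gamma^{-1/2}k|/\ell)$. As
$\|\Gamma^{-1/2}\|/\ell\le1/R$, the new cutoff equals 1 for $|k|\le R$, and its
derivatives of each order are bounded by constants. Also, $\Psi$ is defined for
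$|w|<3R$, and at distance less than $R$ from $ik$ for every $k$ in the support
of the cutoff. We set $\gamma=18\kappa$ and require $\gamma\le1/2$.

We first bound the decay of $W$. For $k$ in the support, \eqref{psi} gives
$|e^{\Psi(ik)}|\le e^{-k^2/4}$, and $|e^{\Psi(w)}|\le Ce^{-k^2/8}$ when
$|w-ik|\le1/2$. By Cauchy's estimates, the derivatives of the Fourier transform
of $W$ up to order $2d+2$ are at most $Ce^{-k^2/8}$. Integration by parts
yields
\begin{equation}\label{decay}
|W(x)|\le C(1+|x|)^{-2d-2}.
\end{equation}

We next bound $W(x)$ from below at a fixed $x$. Apply Cauchy's estimate to
\eqref{psi} on discs of radius $R$. For $|w|<2R$ and every real unit vector
$v$, it gives $|v^T\Psi''(w)v-1|\le\gamma$. Let $g(w)=\Psi(w)-w\cdot x$. For
real $y$ and $k$ of norm at most $R$, Taylor's formula reads
\begin{equation}\label{taylor}
g(y+ik)=g(y)+ik\cdot\nabla g(y)-\tfrac12k^2+E,
\end{equation}
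where $g(y)$ and $\nabla g(y)$ are real and $|E|\le\gamma k^2/2$.

Let $y_0$ minimize $g$ on the real ball $|y|\le R$. On this ball the Hessian of
$g$ is at least $1/2$, and $g(0)=0$. Hence
\begin{equation}\label{convex}
g(y_0)\le-|y_0|^2/4,\qquad g(\theta y_0)\le0\quad(0\le\theta\le1).
\end{equation}
Let $\mathcal C$ be a centered cube of half-side $R/\sqrt d$, with its first
axis along $y_0$. Restricting the integral over $k$ to $\mathcal C$ costs at
most $Ce^{-cR^2}$, and on $\mathcal C$ the cutoff equals 1.

Now use Cauchy's theorem in the first coordinate to move the integration from
$ik$ to $y_0+ik$. The two connecting faces have volume at most $CR^d$. On them
$|k|\ge R/\sqrt d$, so $|e^g|\le e^{-R^2/(4d)}$ by \eqref{taylor} and
\eqref{convex}. Thus
\begin{equation}\label{shift}
(2\pi)^dW(x)\ge\operatorname{Re}\int_{\mathcal C}e^{g(y_0+ik)}d^dk-Ce^{-cR^2}.
\end{equation}

If $|y_0|=R$, the same two equations bound the modulus of this integral by
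$Ce^{-R^2/4}$. If $|y_0|<R$, then $\nabla g(y_0)=0$. Since
$|e^E-1|\le e^{\gamma k^2/2}-1$, the real part of the integral is then at least
$e^{g(y_0)}$ times
\begin{equation}
\int_{\mathcal C}e^{-k^2/2}d^dk-(2\pi)^{d/2}\big[(1-\gamma)^{-d/2}-1\big].
\end{equation}
As $R\ge1$, this is positive once $\kappa$ is small enough, depending only on
$d$. In both cases $W_-(x)\le Ce^{-cR^2}$. The geometric mean of this bound and
\eqref{decay} is $Ce^{-cR^2}(1+|x|)^{-d-1}$, and integrating it ends the proof.
\hfill$\square$

\subsection{Blurred counts}\label{blurred}

Consider $N$ pairs in an arbitrary two-qubit state $\tau$, and add to $n_+^A$
and $n_+^B$ independent centered Gaussian variables of variance $\sigma^2$. We
show that \emph{one local model reproduces these blurred counts for all
directions, with error at most $Ce^{-c\sigma^2}$, whatever $N$ and $\tau$.}

Let $J_1,\dots,J_6$ be the spin-$\frac12$ components of the two qubits, each
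with its mean in $\tau$ subtracted. For $z\in\mathbb C^6$ define
\begin{equation}
Z=\sum_jz_jJ_j,\qquad F(z)=\tr(\tau e^Z),
\end{equation}
and let $Q_{jl}=\operatorname{Re}\tr(\tau J_jJ_l)$. Then $Q\ge0$,
$\tr(\tau Z)=0$ and $\tr(\tau Z^2)=z^TQz$.

The matrix $Q$ may be singular, so the higher-order terms of $F$ must be
bounded by $Q$ itself. Splitting $z$ into real and imaginary parts shows that
the squared Hilbert--Schmidt norms of $Z\tau^{1/2}$ and $\tau^{1/2}Z$ are at
most $2z^\dagger Qz$. Write $e^Z=1+Z+Z^2/2+ZYZ$, where
$Y=\sum_{m\ge3}Z^{m-2}/m!$ has norm at most $C|z|$ for $|z|\le1$. The
Cauchy--Schwarz inequality gives
\begin{equation}
|F(z)-1-\tfrac12z^TQz|\le C|z|\,z^\dagger Qz .
\end{equation}
Since $z^\dagger Qz\le C|z|^2$, it follows that, for $|z|$ below a universal
constant,
\begin{equation}
|\ln F(z)-\tfrac12z^TQz|\le C|z|\,z^\dagger Qz .
\end{equation}
Hence \eqref{hyp} holds, with a universal $\ell$, for
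\begin{equation}
\Phi(z)=N\ln F(z)+\tfrac12\sigma^2z^Tz,\quad\Gamma=NQ+\sigma^2\openone .
\end{equation}
We may assume $\ell\sigma\ge1$, since otherwise the claim is trivial for large
enough $C$.

The model is as follows. The source draws $(\vec x_A,\vec x_B)\in\mathbb R^6$
from the density $W_+/\int W_+$. Given a direction $\vec a$, Alice outputs
$Np_+(\vec a)+\vec a\cdot\vec x_A$, where $p_+(\vec a)$ is her marginal in the
state $\tau$. Bob proceeds likewise with $\vec b$. This density is within
$2\int W_-\le Ce^{-c\sigma^2}$ of $W$ in $L^1$ norm, so it remains to compute
the predictions of $W$.

The Fourier transform of the joint density of $\vec a\cdot\vec x_A$ and
$\vec b\cdot\vec x_B$ under $W$ is
\begin{equation}
\chi(|k|/\ell)\,F(ik)^N e^{-\sigma^2k^2/2},\qquad k=(\alpha\vec a,\beta\vec b).
\end{equation}
The two measured spin components commute, so $F(ik)^N$ is exactly the
characteristic function of the centered counts at $(\alpha,\beta)$. Without
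$\chi$ we would therefore recover the blurred counts.

The discrepancy is a probability distribution convolved with the function on
$\mathbb R^2$ whose Fourier transform is
$[1-\chi(|k|/\ell)]e^{-\sigma^2k^2/2}$. After rescaling by $\sigma$, this
transform is $[1-\chi(|k|/R)]e^{-k^2/2}$. Its derivatives up to fourth order
have $L^1$ norm at most $Ce^{-R^2/4}$, so the rescaled function is bounded by
$Ce^{-R^2/4}(1+|x|^2)^{-2}$. Its $L^1$ norm is at most $Ce^{-c\sigma^2}$, as
required.

\subsection{White noise}

The state $\rho^{\otimes M}$ is a mixture in which $K$ pairs are maximally
mixed and $N=M-K$ pairs are in the state $\tau$. The number $K$ is binomial
with parameters $M$ and $\epsilon$, and we include it in the hidden variable.
Given $K$, each party's count is that of the $N$ good pairs plus an independent
variable with distribution $b_K(j)=2^{-K}\binom Kj$.

The parties first run the model of Section \ref{blurred} with $\sigma^2=K/8$.
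Each must then turn the Gaussian blur into binomial noise. That is, given
$y=n+G$, with $n$ an unknown integer and $G$ Gaussian of variance $\sigma^2$, a
party must output an integer $m$ distributed nearly as $b_K(m-n)$. We do this
by a randomized rounding, similar in spirit to the one used for discrete
Gaussians in Ref.~\cite{peikert}.

Apply the Lemma with $d=1$, $\Gamma=\sigma^2$ and
\begin{equation}
\Phi(z)=K\ln\cosh(z/2)-\tfrac12\sigma^2z^2 .
\end{equation}
As $\Phi(z)=\frac12\Gamma z^2+O(K|z|^4)$, condition \eqref{hyp} holds with a
universal $\ell\le1$. We may again assume $\ell\sigma\ge1$. Translating the
resulting function by $K/2$ gives a real function $H$ with
$\int H_-\le Ce^{-cK}$ and Fourier transform
\begin{equation}
\chi(|k|/\ell)\,\varphi_K(k)\,e^{\sigma^2k^2/2},\qquad
\varphi_K(k)=\Big(\frac{1+e^{ik}}2\Big)^K .
\end{equation}
This transform vanishes for $|k|\ge2$, so Poisson summation gives
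$\sum_mH(m-y)=1$ for every $y$. On input $y$, the party outputs $m$ with
probability
\begin{equation}
T(m|y)=\frac{H_+(m-y)}{1+v(y)},\qquad v(y)=\sum_mH_-(m-y).
\end{equation}

We have $\sum_m|T(m|y)-H(m-y)|\le2v(y)$. The function $v$ has period 1, and its
integral over a period is $\int H_-$. The density of $G$ modulo 1 is at most
$1+1/(\sigma\sqrt{2\pi})\le C$. On average over $G$, replacing $T$ by $H$
therefore costs at most $Ce^{-cK}$.

Averaging $H(m-n-G)$ over $G$ cancels the factor $e^{\sigma^2k^2/2}$ and leaves
\begin{equation}
\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\chi(|k|/\ell)\,\varphi_K(k)\,e^{-ik(m-n)} .
\end{equation}
Without $\chi$ this equals $b_K(m-n)$. The difference is a Fourier coefficient
of the smooth periodic function $(1-\chi)\varphi_K$. This function and its
second derivative are at most $Ce^{-cK}$, because
$|\cos(k/2)|\le\cos(\ell/2)<1$ on its support. The difference is thus at most
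$Ce^{-cK}/[1+(m-n)^2]$, and its sum over $m$ is at most $Ce^{-cK}$.

The two parties round independently, and local processing does not increase the
error of Section \ref{blurred}. Any output outside $\{0,\dots,M\}$ can be
replaced by 0 for the same reason. Given $K$, the total error is at most
$Ce^{-cK}$. Its average over $K$ is $C[1-\epsilon(1-e^{-c})]^M$, which proves
\eqref{result4}.

\subsection{The optimal scaling}

Equation \eqref{result3}, with $\delta=\epsilon$, bounds $\Delta$ from below
for $\epsilon\le10^{-4}$ and $M\ge3$. Equation \eqref{result1} covers $M\le2$,
and also the range $10^{-4}\le\epsilon\le10^{-2}$, in which
$12^{-M}\ge e^{-25000\,\epsilon M}$. Together with \eqref{result4}, this shows
that \emph{there are universal positive constants such that, for all $M\ge1$
and $0\le\epsilon\le1\%$,}
\begin{equation}\label{main}
c_1\,e^{-C_1\epsilon M}\le\Delta(M,\epsilon)\le C_2\,e^{-c_2\epsilon M}.
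\end{equation}

The resistance to noise thus depends on the size of the violation one asks for.
A violation of (sufficiently small) constant size survives up to
$\epsilon=\Theta(1/M)$, so the parity test of Ref.~\cite{poh} has the optimal
scaling in that regime. A violation of size $M^{-a}$, for any fixed $a>0$,
survives up to $\epsilon=\Theta(\log M/M)$. This includes the size $M^{-1/2}$
that the majority vote reaches without noise. A nonzero violation survives up
to a constant $\epsilon$.

\section{Experimental perspectives}\label{exp}

The test \eqref{result1} is a statement of principle, since for large $M$ its
unanimous events are far too rare to observe. Equation \eqref{result4} shows
that this difficulty belongs to the scenario. The data from $L$ runs are within
distance $L\Delta$ of those of a local model, so any test on the counts needs
at least of order $e^{c_2\epsilon M}$ runs. Conversely, of order $I_t^{-2}$
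runs suffice to resolve the violation \eqref{result3}. A number of runs
polynomial in $M$ is therefore enough precisely when the mean number
$\epsilon M$ of noisy pairs is $O(\log M)$.

Section \ref{blurred} sets a similar requirement on the detectors. Gaussian
counting noise of width $\sigma$ limits every violation to $Ce^{-c\sigma^2}$,
however many pairs are present. For independent qubit pairs, the counts thus
approach a local model as soon as $\sigma$ is large, well before it reaches the
scale $\sqrt M$ considered in Ref.~\cite{nw}.

\section{Conclusion}

\begin{table}[t]
\begin{tabular}{lcc}
\hline\hline
 & Earlier tests & This work\\ \hline
Noise, any violation & $0.57/M$ \cite{bancal,poh} & $1\%$, all $M$\\
Noise, violation $M^{-a}$ & $\sim1/M$ \cite{bancal,poh} & $\Theta(\log M/M)$\\
Noise, constant violation & $\sim1/M$ \cite{poh} & $1/M$ is optimal\\
Detection efficiency & $0.905$, $M=3$ \cite{patrick} & $>4/5$, all $M$\\
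\hline\hline
\end{tabular}
\caption{Imperfections tolerated by Bell tests on the counts of $M$ independent
pairs. The noise thresholds assume perfect detectors, and the efficiency
thresholds assume pure states.}
\label{summary}
\end{table}

Combining a unanimous vote for one setting with a majority vote for the other
makes the nonlocality of partially entangled pairs survive a fixed amount of
noise or loss, for any number of pairs. For white noise, a matching local model
fixes the largest possible violation up to the constants in \eqref{main}. Table
\ref{summary} compares these results with the earlier ones.

We do not claim that the values $1\%$ and $4/5$ are optimal, and we have not
determined the sharp constant in the exponent of \eqref{main}. It also remains
open whether maximally entangled pairs tolerate a constant amount of noise. For
indistinguishable photons we have treated losses, but not the collective
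rotation noise of Ref.~\cite{bancal}.

\end{document}
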